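\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\begin{center}
{\bf\LARGE A swarm of flies can silence the echo\\[6pt]
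of any sound soft body in every direction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.}
We study the scattering of time harmonic acoustic waves by a sound soft body in $\R^3$. An observer, who may stand in any direction, emits a plane wave and records the far field which comes back. We prove that for any body and any finite set of wavenumbers, this echo can be cancelled exactly, in all directions at once, by a swarm of small sound soft balls. The swarm is countable, it occupies a bounded region and the sum of its radii is finite. Multiple scattering is fully taken into account and no absorption is used. More generally, we characterize, up to a constant factor, the backscattering patterns that such swarms can produce.

\section{Introduction}

Transformation optics hides an object from all measurements, at the price of singular materials \cite{GKLU}. When only simple materials are available, one has to ask which measurements can still be defeated. The answer also tells us what an imaging method based on these measurements is unable to see.

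Much is known when the data consist of finitely many numbers. In \cite{ChNa}, Chesnel and Nazarov show that small sound soft obstacles, which they call flies, can be arranged in a waveguide so that all reflection coefficients vanish. They point out that their method extends to free space for a finite number of directions. Other exact constructions rely on perturbations of the walls \cite{BoNa,BoCN18} or on penetrable inclusions \cite{BoCN15,BeBC}, and a given obstacle in a waveguide can be approximately cloaked with resonators \cite{ChHN}. We refer to \cite{Ches} for a survey. In all these works, finitely many parameters are tuned to solve finitely many equations. In free space, nothing then protects the object from an observer who moves to another direction.

In this article the observer may stand anywhere. Denote by $A(\omega,\theta;k)$ the far field pattern in the direction $\omega$ for the incident direction $\theta$. Given a sound soft body of arbitrary size and wavenumbers $k_1,\dots,k_m$, we add a bounded countable family of disjoint sound soft balls, with summable radii, such that
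\[
A(-\theta,\theta;k_j)=0\qquad\mbox{for all }\theta\in\Sp,\quad j=1,\dots,m.
\]
Thus the monostatic cross section vanishes identically, although no energy is absorbed.

Some results involving a continuum of directions exist in other settings. For a penetrable scatterer with spherical symmetry, the echo is a single number, and Kerker's spheres \cite{KeWG} are a classical electromagnetic example where it is zero. The transparent potentials of \cite{GrNo} are not compactly supported, and the directionally invisible examples of \cite{LoMo} use gain and loss. The stealth configurations of small scatterers of \cite{Stea1,Stea2} are designed to suppress backscattering in the Born approximation. In \cite{Ramm}, many small particles approximate a prescribed pattern for one incident wave. Very recently, distinct sound soft obstacles with exactly the same far field for one incident wave have been constructed \cite{WuYa,Yin}. To our knowledge, no bounded arrangement of sound soft obstacles with zero echo in all directions was known, even at one wavenumber and with no body to hide.

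A dense cloud of flies behaves like a nonnegative potential \cite{CiMu}. We therefore start from a radial potential without echo. Replacing it by flies destroys the symmetry and leaves infinitely many equations to solve. The method of \cite{ChNa}, which inverts the differential at the reference configuration, fails here: real perturbations act efficiently on only one half of the equations. We solve the other half with the \textit{quadratic} term of the expansion. The idea of correcting an error by the square of an oscillating perturbation goes back to Nash \cite{Nash}. To implement it, we transport the echo to a Fock space on $\C^2$, using the classical spinor parametrization of the null cone and a formula of Vekua type \cite{Veku}. There we work with sums of Gaussian peaks, in the spirit of \cite{JaPR} and of the construction of inner functions in \cite{Low}.

The outline is the following. Section \ref{secSetting} fixes the notation. In Section \ref{secRadial}, we construct the radial reference scatterer. Sections \ref{secOne} and \ref{secTwo} deal with the terms of orders one and two in the expansion of the echo. In Section \ref{secFlies}, we place the flies and solve a fixed point problem. The main result is Proposition \ref{propMain}, and Proposition \ref{propPattern} describes the other patterns which can be obtained. After a short conclusion, four technical lemmas are proved in the Appendix.

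\section{Setting of the problem}\label{secSetting}

We write $\rho=|x|$, $\hat x=x/\rho$, $B_r=\{\rho<r\}$ and $\langle f,g\rangle=\int fg$, without conjugation. The body $\cO\subset B_{r_0}$ is the closure of a Lipschitz open set, and its complement is connected. We fix $0<k_1<\dots<k_m$. The letter $k$ stands for any of these wavenumbers, and we add an index $j$ when we need to distinguish them. Set $e_\theta(x)=e^{ik\theta\cdot x}$.

We call \textit{scatterer} a pair $(F,V)$ made of a bounded measurable set $F$ and of a real, bounded, compactly supported potential $V$. Potentials are only a tool, and we will have $V=0$ in the end. The scattering problem reads
\begin{equation}\label{Pb}
\begin{array}{|l}
\mbox{Find }u_\theta\in H^1_{\rm loc}(\R^3)\mbox{ such that }u_\theta=0\mbox{ a.e. on }F,\ u_\theta-e_\theta\mbox{ is outgoing and}\\[3pt]
\displaystyle\int\nabla u_\theta\cdot\nabla v+(V-k^2)u_\theta v\,dx=0\\[6pt]
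\mbox{for all compactly supported }v\in H^1(\R^3)\mbox{ vanishing a.e. on }F.
\end{array}
\end{equation}
It satisfies the Fredholm alternative. We say that the scatterer is \textit{regular} if (\ref{Pb}) is uniquely solvable at $k_1,\dots,k_m$. By Rellich's lemma and unique continuation, this holds when $F$ is the disjoint union of a body as above and of finitely many closed balls \cite{CoKr}. The far field pattern $A$ and the \textit{echo} $b$ are defined by
\[
u_\theta(x)=e_\theta(x)+\rho^{-1}e^{ik\rho}\big(A(\hat x,\theta)+O(1/\rho)\big),\qquad b(\theta)=A(-\theta,\theta).
\]

Let $B$ be a large ball and let $G:L^2(B)\to L^2(B)$ map a source term to the corresponding outgoing solution. This Green operator is symmetric for $\langle\cdot,\cdot\rangle$ and its kernel obeys the classical relation
\begin{equation}\label{ImG}
\Im G(x,y)=\frac{k}{16\pi^2}\int_{\Sp}u_\omega(x)\overline{u_\omega(y)}\,d\omega .
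\end{equation}
We will compare two regular scatterers in two ways, marking the second one with a tilde. If it is obtained by adding $Z$ to the potential, then $\tilde u_\theta=u_\theta-\tilde GZu_\theta$ and Green's formula gives
\begin{equation}\label{Comp1}
4\pi(\tilde b-b)(\theta)=-\int Zu_\theta^2\,dx+\langle Zu_\theta,\tilde GZu_\theta\rangle .
\end{equation}
Next, let $\chi$ be smooth with $1-\chi$ compactly supported in $B$. Assume that near the support of $\chi$ the two scatterers have no obstacle and share the same potential $V$. With $\Xi_\theta=(-\Delta-k^2+V)(\chi e_\theta)$, we have $u_\theta=\chi e_\theta-G\Xi_\theta$, and Green's formula gives
\begin{equation}\label{Comp2}
4\pi(\tilde A-A)(\omega,\theta)=\langle\Xi_{-\omega},(\tilde G-G)\Xi_\theta\rangle .
\end{equation}
In particular, norm convergence of Green operators implies uniform convergence of far field patterns.

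Suppose that $V\ge0$ in a bounded open set $D$ disjoint from $F$. To \textit{discretize $V$ in $D$ with mesh $h$} means the following. We replace $V$ by zero in $D$. At the centre of each closed cube $\square\subset D$ of the grid $h\mathbb Z^3$, we put a fly, that is a closed sound soft ball, of radius $(4\pi)^{-1}\int_\square V$. The next lemma is standard and its proof is recalled in \S\ref{appGreen}.

\begin{lemma}\label{lemConv}
Let $V_h\to V$ in $L^\infty$ as $h\to0$, all scatterers lying in a fixed compact subset of $B$. In each of the following cases, if $\cS$ is regular, then $\cS_h$ is regular for small $h$ and its Green operator converges in norm to that of $\cS$.
\begin{itemize}
\item[(i)] $\cS_h=(F,V_h+h^{-1}1_E)$ and $\cS=(F\cup E,V)$.
\item[(ii)] $\cS_h=(F_h,V_h)$, where $F_h$ increases to $F$, and $\cS=(F,V)$.
\item[(iii)] $F_h$ and $F$ are disjoint unions of $\cO$ and of finitely many balls, with fixed centres and converging radii. $\cS_h$ is obtained from $(F_h,V_h)$ by discretizing $V_h$ with mesh $h$ in a fixed, possibly empty, set $D$, and $\cS=(F,V)$.
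\end{itemize}
In case (ii), $\cS$ is regular as soon as the Green operators of the $\cS_h$ exist and are uniformly bounded.
\end{lemma}

\section{A radial scatterer without echo}\label{secRadial}

Denote by $j_n$, $y_n$, $h_n=j_n+iy_n$ the spherical Bessel functions and by $P_n$ the Legendre polynomials. Outside a radial scatterer, the total field is
\begin{equation}\label{Partial}
\sum_{n\ge0}(2n+1)i^ne^{i\delta_n}\su_n(\rho)P_n(\theta\cdot\hat x),\qquad
\su_n(\rho)=\cos\delta_n\,j_n(k\rho)-\sin\delta_n\,y_n(k\rho),
\end{equation}
with phase shifts $\delta_n\in(-\pi/2,\pi/2]$. The echo is the constant given by
\[
2ik\,b=\sum_{n\ge0}(2n+1)\big(\zeta_n-(-1)^n\big),\qquad \zeta_n=(-1)^ne^{2i\delta_n}.
\]
We will cancel it by tuning the first $\zeta_n$ with concentric resonant cavities.

\begin{proposition}\label{propRadial}
There exist $r_1>r_0$ and a radial piecewise constant potential $V_*\ge0$, supported in $\{r_0\le\rho\le r_1\}$ and equal to a constant $\lambda>0$ just below $r_1$, such that the echo of $(\overline{B_{r_0}},V_*)$ vanishes at $k_1,\dots,k_m$.
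\end{proposition}
\begin{proof}
$\star$ \textit{Choice of the phases.} Take $r_1$ large and set $X=kr_1$, $N=\lceil2\sqrt X\rceil$. Let $b^\circ$, $\zeta_n^\circ$ refer to the sound soft ball of radius $r_1$. The geometrical optics limit for the echo of a ball is $|b^\circ|\sim r_1/2$ as $r_1\to\infty$ (see \cite{Majd}). Moreover $\zeta_n^\circ=(-1)^{n+1}\overline{h_n(X)}/h_n(X)$, where
\[
h_n(X)=(-i)^{n+1}\frac{e^{iX}}X\sum_{l=0}^n\frac{(n+l)!}{l!\,(n-l)!}\Big(\frac i{2X}\Big)^l .
\]
By dominated convergence, $\zeta_n^\circ=e^{-2iX-in^2/X}+o(1)$ uniformly for $n<N$. Recognizing a Riemann sum of $\int_0^4e^{-iv}dv$, we find that
\[
\Sigma:=2ikb^\circ-\sum_{n<N}(2n+1)\zeta_n^\circ\qquad\mbox{satisfies}\qquad|\Sigma|\le(3+o(1))X .
\]
Since $\sum_{n<N}(2n+1)\ge4X$, there is a strictly convex polygon with sides $\Sigma$ (omitted if zero) and $(2n+1)\zeta_n$, $n<N$, where $|\zeta_n|=1$. At this point the map $\zeta\mapsto\sum_{n<N}(2n+1)\zeta_n$ is a submersion, even if one of the $\zeta_n$ is frozen. So we can deform the polygon to have $\zeta_n\ne\zeta_n^\circ$ for all $n<N$. We then get continuous functions $\zeta_n(w)\ne\zeta_n^\circ$ of modulus one such that
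\[
\Sigma+\sum_{n<N}(2n+1)\zeta_n(w)=w\qquad\mbox{for small }w\in\C .
\]

$\star$ \textit{Choice of the cavities.} To each pair $I=(n,j)$ with $n<N_j$, assign an interval $\mathcal C_I\Subset(r_1/2,r_1)$ of length $2\pi/k_1$. There are $O(\sqrt{r_1})$ pairs, so the closures can be taken disjoint. Let $\lambda^I_l(n')$ be the $l$-th Dirichlet eigenvalue of $-\partial_\rho^2+n'(n'+1)/\rho^2$ on $\mathcal C_I$. We have $\lambda_1^I(n)=k_1^2/4+O(1/r_1)$, so that $\tau_I^0:=k_j^2-\lambda_1^I(n)>0$. We can arrange that
\begin{equation}\label{NonRes}
\lambda_l^I(n')+\tau_I^0\ne k_{j'}^2\qquad\mbox{unless }(l,n',j')=(1,n,j).
\end{equation}
For $j'=j$, this holds because $\lambda_1^I(n')$ is strictly increasing in $n'$ and $\lambda^I_2(n')\ge k_1^2>\lambda_1^I(n)$. For $j'\ne j$, observe that a dilation of $\mathcal C_I$ multiplies all the differences $\lambda_l^I(n')-\lambda_1^I(n)$ by the same factor. A dilation close to the identity, outside a countable set, makes them different from $k_{j'}^2-k_j^2$.

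$\star$ \textit{Tuning.} Let the potential be $\tau_I$ on $\mathcal C_I$ and $\lambda$ on the rest of $(r_0,r_1)$. Since $\zeta_n(w_j)\ne\zeta_n^\circ$, the equality $\zeta_n=\zeta_n(w_j)$ at $k_j$ means that $k_j^2$ is an eigenvalue of the radial operator of degree $n$ on $(r_0,r_1)$, with a Dirichlet condition at $r_0$ and a real Robin condition at $r_1$ depending continuously on $w_j$. As $\lambda\to\infty$, by monotone convergence of forms, the ordered eigenvalues of this operator increase to those of the Dirichlet problem on the union of the cavities. By (\ref{NonRes}) and Dini's theorem, one of them, say $\Lambda_I$, tends to $k_j^2+\tau_I-\tau_I^0$ uniformly for $(\tau,w)$ in a small closed ball centred at $(\tau^0,0)$.

By (\ref{NonRes}) again, the limit problem at $k_j$ is uniquely solvable on the spherical harmonics of degree $n\ge N_j$. Lemma \ref{lemConv} (i), whose proof applies to this invariant subspace, shows that $E_j:=\sum_{n\ge N_j}(2n+1)(\zeta_n-\zeta_n^\circ)$ tends uniformly to zero. Thus the continuous map
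\[
(\tau,w)\longmapsto\big((\Lambda_I-k_j^2)_I,\,(w_j+E_j)_j\big)
\]
converges uniformly to $(\tau-\tau^0,w)$. By Brouwer's theorem it has a zero for large $\lambda$. At this zero, $2ik_jb_j=w_j+E_j=0$ for all $j$.
\end{proof}

From now on, $\psi_\theta$, $G_*$, $\delta_n$, $\su_n$ denote the total field, the Green operator, the phase shifts and the radial functions of this reference scatterer. According to (\ref{Comp1}), the first two terms in the expansion of $4\pi b$ for the potential $V_*+Z$ are $-LZ$ and $\cQ(Z)$, where
\[
LZ(\theta)=\int Z\psi_\theta^2\,dx,\qquad\cQ(Z)(\theta)=\langle Z\psi_\theta,G_*Z\psi_\theta\rangle .
\]
We regard $b$, $LZ$, $\cQ(Z)$ as $m$-tuples of functions, one for each wavenumber.

\section{Study of the term of order one}\label{secOne}

For $\rho>r_1$, define the analytic functions $\mu_\ell$ by
\[
\psi_\theta(x)^2=\sum_{\ell\ge0}(2\ell+1)i^\ell\mu_\ell(\rho;k)P_\ell(\theta\cdot\hat x).
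\]

\begin{lemma}\label{lemSign}
For each $\ell$, every nontrivial real linear combination of the $2m$ functions $\Re\mu_\ell(\cdot;k_j)$, $\Im\mu_\ell(\cdot;k_j)$ changes sign on $(2r_1,\infty)$.
\end{lemma}
\begin{proof}
View the reference far field pattern as a function $A(c)$ of $c=\theta\cdot\hat x$. Insert the expansion of $\psi_\theta$ at infinity in $i^\ell\mu_\ell=\frac12\int_{-1}^1\psi_\theta^2P_\ell\,dc$ and integrate the cross term by parts. Since $A(-1)=0$, we get
\[
\mu_\ell=j_\ell(2k\rho)+i^{-\ell}C_\ell\frac{e^{2ik\rho}}{\rho^2}+O(\rho^{-3}),\qquad
C_\ell=\frac{A(1)}{ik}+\frac12\int_{-1}^1A^2P_\ell\,dc .
\]
The optical theorem $\Im A(1)=\frac k2\int|A|^2dc$ gives $2\Re C_\ell=\int(|A|^2+P_\ell\Re A^2)\,dc$. For $\ell\ge1$ this is positive because $|P_\ell|<1$ a.e. For $\ell=0$ it equals $2\int(\Re A)^2dc$, which is positive because $\sin2\delta_n\ne0$ for large $n$ (see (\ref{Delta})). Hence the leading term at infinity of a nontrivial combination is $\rho^{-1}$ or $\rho^{-2}$ times a nonzero real trigonometric sum without constant term. Such a sum has a positive upper limit and a negative lower limit.
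\end{proof}

By compactness, for every large enough $R\ge8r_1$, all nontrivial combinations with $\ell=0$ change sign in $(2r_1,R)$. We fix such an $R$ and \textit{rescale lengths so that $R=1$}. The wavenumbers are multiplied by $R$ and keep their names. We take $B=B_2$ and set $\cA=\{2r_1\le\rho\le1\}$. The behaviour of $\mu_\ell$ for large $\ell$ is computed in \S\ref{appMu}.

\begin{lemma}\label{lemMu}
One can write
\[
\mu_\ell(\rho;k_j)=\rho^\ell\big(\sN_\ell^j\varphi_\ell^j(\rho^2)+i\,\sN_\ell^{m+j}\varphi_\ell^{m+j}(\rho^2)\big),\qquad\sN_\ell^j=\frac{(2k_j)^\ell}{(2\ell+1)!!},
\]
with real numbers $\sN_\ell^{m+j}\ne0$ and real functions $\varphi_\ell^\iota$, $1\le\iota\le2m$, such that for each $\alpha\ge0$,
\[
\partial^\alpha\varphi_\ell^\iota=(-\gamma_\ell^\iota)^\alpha(1+o(1))\quad\mbox{uniformly on }[1/4,1]\mbox{ as }\ell\to\infty.
\]
Here $\gamma_\ell^j=k_j^2/\ell$ and $\gamma_\ell^{m+j}=(k_j^2/4)^{2/3}(r_1^2\ell)^{-1/3}$.
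\end{lemma}

For a real $Z$ supported in $\cA$, introduce the real spherical harmonics
\[
\cM_\ell^\iota Z(\theta)=\frac{2\ell+1}{4\pi}\int Z(x)\,\varphi_\ell^\iota(\rho^2)\rho^\ell P_\ell(\theta\cdot\hat x)\,dx .
\]
With this notation,
\begin{equation}\label{LM}
L_jZ=4\pi\sum_{\ell\ge0}i^\ell\big(\sN_\ell^j\,\cM_\ell^jZ+i\,\sN_\ell^{m+j}\cM_\ell^{m+j}Z\big).
\end{equation}
For $\sigma>0$, let $\cV_\sigma$ be the space of real functions which are supported in $\cA$, are smooth in $B_1$ and satisfy $|\partial^\alpha Z|\le C_\alpha(1-\rho)^{\sigma-|\alpha|}$ for all $\alpha$. A family is bounded in $\cV_\sigma$ if the $C_\alpha$ are uniform. Set $d=2m^2+2m+1$.

\begin{proposition}\label{propLin}
Let $Y_\ell^\iota$ be real spherical harmonics of degree $\ell$ with $\|Y_\ell^\iota\|_\infty\le(1+\ell)^{-\sigma-d}$. There is a function $Z$ in a fixed bounded subset of $\cV_\sigma$, supported in $\{\rho\ge1/2\}$ and depending linearly on $Y$, such that $\cM_\ell^\iota Z=Y_\ell^\iota$ for all $\ell$, $\iota$.
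\end{proposition}
\begin{proof}
We take $Z=\sum w_\ell^\iota(\rho)Y_\ell^\iota(\hat x)$, where the $w_\ell^\iota\in C_0^\infty(1/2,1)$ satisfy $\int w_\ell^\iota\,\varphi_\ell^{\iota'}(\rho^2)\rho^{\ell+2}d\rho=\delta_{\iota\iota'}$. Such profiles exist for every $\ell$, by Lemma \ref{lemSign} and analyticity.

For large $\ell$ we choose them as follows. Fix $\beta_0\in C_0^\infty(1,2)$, nonnegative with integral one, and set $\beta_\ell(\eta)=\ell\beta_0(\ell(1-\eta))$. Consider the matrix $(\int\beta_\ell\,\partial^\alpha\varphi_\ell^\iota\,d\eta)$, $0\le\alpha<2m$, $1\le\iota\le2m$. In the Laplace expansion of its determinant, the dominant term pairs the rows $\alpha<m$ with the columns $\iota\le m$. By Lemma \ref{lemMu}, this term is equivalent to the product of two nonzero Vandermonde determinants, and the others are smaller by a factor $O(\ell^{-2/3})$. So the inverse matrix is $O(\ell^{2m^2})$. We can therefore take for $w_\ell^\iota$ a combination of the $\rho^{-\ell-1}\beta_\ell^{(\alpha)}(\rho^2)$, $\alpha<2m$, whose $n$-th derivative is $O(\ell^{d-1+n})$.

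At a point with $1-\rho=\delta$ small, the series defining $Z$ has $O(1/\delta)$ nonzero terms, all with $\ell$ comparable to $1/\delta$. Bernstein's inequality for the $Y_\ell^\iota$ gives the bounds.
\end{proof}

\begin{remark}
The computation of \S\ref{appMu} shows that $|\sN_\ell^{m+j}|/\sN_\ell^j=2^{-\ell+o(\ell)}$. The quadratic term has no such small factor. This is why the linear term cannot absorb it in the second half of (\ref{LM}).
\end{remark}

\section{Study of the term of order two}\label{secTwo}

Set $K=3d+15$. An integer $M\ge K$ will be fixed in \S\ref{parPackets}. We put
\[
s=3M+12,\qquad s'=s-M-4=2M+8 .
\]

\subsection{Norms for the echo}

For $z\in\C^2$, set
\[
t=t_z=|z|^2,\qquad\nu(z)=\big(z_1^2-z_2^2,\ i(z_1^2+z_2^2),\ 2z_1z_2\big),\qquad z^*=(i\bar z_2,-i\bar z_1).
\]
All dot products are bilinear. One checks that
\[
\nu\cdot\nu=0,\quad|\Re\nu|=|\Im\nu|=t,\quad\nu(z)\cdot\overline{\nu(p)}=2(z\cdot\bar p)^2,\quad\nu(z^*)=\overline{\nu(z)},\quad z^{**}=-z,\quad z^*\cdot\bar z=0 .
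\]
Let $f=\sum f_\ell$ be the decomposition of a function on $\Sp$ into spherical harmonics, each being extended as a homogeneous harmonic polynomial. Define
\[
\cT f(z)=\sum_{\ell\ge0}(ik)^{-\ell}f_\ell(\nu(z)),\qquad\|f\|_\sigma=\sup_{z\in\C^2}(1+t)^\sigma e^{-2t}|\cT f(z)|.
\]
The norm is infinite unless the series converges locally uniformly. We claim that
\begin{equation}\label{Coef}
\|f_\ell\|_\infty\le C(1+\ell)^{2-\sigma}\frac{(2k)^\ell}{(2\ell+1)!!}\,\|f\|_\sigma .
\end{equation}
Indeed, Cauchy's inequality at $t=\ell/2$ bounds $|f_\ell(\nu(z))|$ on $|z|=1$ by $C(1+\ell)^{1/2-\sigma}(2k)^\ell\|f\|_\sigma/\ell!$. By Schur's lemma, the quadratic mean of $f_\ell\circ\nu$ on $|z|=1$ is a constant multiple of that of $f_\ell$ on $\Sp$. Testing with $P_\ell(\theta_3)$ shows that this constant is at least $(2\ell-1)!!/\ell!$. Finally, $\|f_\ell\|_\infty$ is at most $\sqrt{2\ell+1}$ times the quadratic mean of $f_\ell$.

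Every $f$ decomposes uniquely as $f=f'+if''$, where $i^{-\ell}f'_\ell$ and $i^{-\ell}f''_\ell$ are real. These are the two halves in (\ref{LM}). The functions $\cT f'$, $\cT f''$ are even and are conjugated under $z\mapsto z^*$, so that $\|f'\|_\sigma,\|f''\|_\sigma\le\|f\|_\sigma$. For an $m$-tuple, using $k_j$ for the $j$-th component, we set
\[
\tn f=\max_j\max\big(\|f_j'\|_{2s'},\|f_j''\|_{2s}\big),\qquad\cB=\{f\,|\,\tn f\le1\}.
\]
By (\ref{Coef}), $\cB$ is a compact convex subset of $C(\Sp)^m$. We give it the topology of this space.

From the expansion of a plane wave in Legendre polynomials, the power series of $j_\ell$ and Euler's beta integral, we obtain for $X\in\R^3$
\begin{equation}\label{Vekua}
\cT[e^{ik\theta\cdot X}]=\sum_\ell\frac{(\nu\cdot X)^\ell}{\ell!}\,\frac{(2\ell+1)!!\,j_\ell(k|X|)}{(k|X|)^\ell}
=e^{\nu\cdot X}+\int_0^1\mathsf K(v,X)e^{v\nu\cdot X}dv,
\end{equation}
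where $\mathsf K(v,X)=\sqrt v\sum_{n\ge1}(-k^2|X|^2/4)^n(1-v)^{n-1}/(n!(n-1)!)$. In particular, (\ref{Vekua}) is $O(e^{t|X|})$ for $|X|\le2$. If $f=\int e^{ik\theta\cdot X}d\mathfrak m(X)$, then $f'$ and $f''$ correspond to $\Re\mathfrak m$ and $\Im\mathfrak m$. When $\mathfrak m$ is supported in a fixed ball of radius smaller than $2$, we call $f$ an \textit{interior term}. All the norms $\|f\|_\sigma$ are then controlled by the total variation of $\mathfrak m$.

For functions $Z_1$, $Z_2$ supported in $\cA$ and a kernel $J$, set
\[
\mathsf B_J(Z_1,Z_2)(\theta)=\iint Z_1(x)Z_2(y)J(x,y)e^{ik\theta\cdot(x+y)}dxdy .
\]
Since $(1-\rho)^{\sigma}e^{t\rho}\le C(1+t)^{-\sigma}e^t$, we have
\begin{equation}\label{Rough}
\|\mathsf B_J(Z_1,Z_2)\|_{2s'}\le C\|J\|_{L^1(\cA\times\cA)}\qquad\mbox{for }Z_1,Z_2\mbox{ bounded in }\cV_{s'} .
\end{equation}
For smooth kernels we can do better. Define, with $\kappa\in\R^3$,
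\[
\hat Z(z,\kappa)=\int Ze^{(\nu(z)+i\kappa)\cdot x}dx,\qquad[Z]_\sigma=\sup_{z,\kappa}\frac{(1+t)^\sigma e^{-t}|\hat Z(z,\kappa)|}{(1+|\kappa|)^{2M+3}} .
\]
Note that $[Z]_\sigma$ is bounded on bounded subsets of $\cV_\sigma$. After multiplying $J$ by a fixed cut-off function equal to one near the supports, write
\[
J=\iint\hat J(\kappa,\kappa')e^{i\kappa\cdot x+i\kappa'\cdot y}d\kappa d\kappa',\qquad
\|J\|_\sharp=\iint|\hat J|\big((1+|\kappa|)(1+|\kappa'|)\big)^{2M+3}d\kappa d\kappa' .
\]
Multiplication by $\mathsf K(v,x+y)$ is bounded for this norm. Moreover $v\nu(z)=\nu(\sqrt vz)$ and $\int_0^1(1+vt)^{-2s}e^{2vt}dv\le C(1+t)^{-2s-1}e^{2t}$. Hence (\ref{Vekua}) gives
\begin{gather}
\cT\mathsf B_J(Z_1,Z_2)=\iint\hat J\,\hat Z_1(z,\kappa)\hat Z_2(z,\kappa')\,d\kappa d\kappa'+O\Big(\|J\|_\sharp[Z_1]_s[Z_2]_s\frac{e^{2t}}{(1+t)^{2s+1}}\Big),\label{Fine}\\
\|\mathsf B_J(Z_1,Z_2)\|_{2s}\le C\|J\|_\sharp[Z_1]_s[Z_2]_s .\label{Smooth}
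\end{gather}

Finally, let $\chi$ be a radial cut-off function which passes from $0$ to $1$ strictly between $r_1$ and $2r_1$. On $\cA$, we have $\psi_\theta-e_\theta=G_*[\Delta,\chi]e_\theta=\int\mathsf S(\cdot,y)e_\theta(y)dy$, with a bounded kernel $\mathsf S$ supported in $|y|\le2r_1$. Therefore, for a real $Z$ supported in $\cA$, and up to interior terms,
\begin{equation}\label{Split}
\cQ(Z)'=\mathsf B_{\Re G_*}(Z,Z),\qquad\cQ(Z)''=\mathsf B_{\Im G_*}(Z,Z).
\end{equation}
The kernel $G_*$ is square integrable on $\cA\times\cA$, and $\Im G_*$ is analytic there by (\ref{ImG}).

\subsection{Construction of the oscillating perturbation}\label{parPackets}

For large $t$, the function $e^{\nu\cdot x}$ concentrates in $\overline{B_1}$ at the point $x_z=\Re\nu/t$. Consider the numbers
\begin{equation}\label{DefQ}
Q^j_{ab}=(t^{-1}\nu\cdot\nabla_x)^a(t^{-1}\nu\cdot\nabla_y)^b\,\Im G_*(x,y;k_j)\big|_{x=y=x_z},\qquad a,b\ge0 .
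\end{equation}
The following lemma is proved in \S\ref{appRank}.

\begin{lemma}\label{lemRank}
The matrices $Q^j$ are real, symmetric and independent of $z$. Every nontrivial linear combination of $Q^1,\dots,Q^m$ has infinite rank.
\end{lemma}

We view $Q=(Q^1,\dots,Q^m)$ as a $\C^m$-valued bilinear form on the finitely supported sequences $(y_a)_{a\ge K}$, and we use the maximum norm on $\C^m$.

Let $h\in(0,1/2]$ and $D\ge1$ be absolute constants, to be chosen in Lemma \ref{lemPeak}. Set $\Gamma=\{p\in h\mathbb Z^4\,|\,|p|\ge2\}\subset\C^2$. Pick one representative in each orbit $\{\pm p,\pm p^*\}$. Colour the representatives with finitely many colours, so that two distinct points of the same colour satisfy
\[
|p-p'|\ge D\qquad\mbox{and}\qquad\big|\,p/|p|-p'/|p'|\,\big|\le1/2 .
\]
For this it suffices to record the class of $p$ modulo a coarse sublattice and the cell of $p/|p|$ in a partition of the unit sphere. Each orbit receives the colour of its representative.

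By Lemma \ref{lemRank}, the forms $Q^j$ remain linearly independent on any real subspace of finite codimension, so that the values $Q(v,v)$ on it span $\R^m$. Hence we can select successively, for each colour, real vectors $v_1,\dots,v_m,v'_1,\dots,v'_m$ such that $(Q(v_l,v_l))_l$ and $(Q(v'_l,v'_l))_l$ are bases of $\R^m$, all the selected vectors of all colours being mutually $Q$-orthogonal. \textit{We let $M$ be the largest index appearing in these vectors.}

For a given colour, choose $\xi_l\in\C$ such that $y^0=\sum v_l+\sum\xi_lv_l'$ satisfies $Q(y^0,y^0)=0$. For $c=\sum c^lQ(v_l,v_l)\in\C^m$, put $y(c)=\Lambda y^0+(2\Lambda)^{-1}\sum c^lv_l$, where $\Lambda>0$ is large. Then
\begin{equation}\label{Polar}
Q(y(c),y(c'))=(c+c')/2+O(\Lambda^{-2})\qquad\mbox{for }|c|,|c'|\le1 .
\end{equation}

Now let $f\in\cB$. For $p\in\Gamma$, define
\[
c_p=(4/\pi)^2h^4\,t_p^{2s}e^{-2t_p}\,\cT f''(p)\in\C^m .
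\]
We have $|c_p|\le1$, $c_{-p}=c_p$ and $c_{p^*}=\overline{c_p}$. If $p$ is a representative, set $y_{\pm p}=y(c_p)$ and $y_{\pm p^*}=\overline{y(c_p)}$, using the map $y$ of its colour. Fix a nonnegative $\beta\in C_0^\infty(1,2)$ with $\int\beta(v)e^{-2v}dv=1$ and introduce
\begin{equation}\label{DefW0}
g_p(x)=\frac{t_p^2}\pi\,\beta\big(t_p(1-\rho)\big)\,e^{\overline{\nu(p)}\cdot x-t_p},\qquad
W_0=\frac12\sum_{p\in\Gamma}\sum_{a=K}^M\frac{y_{p,a}}{t_p^s\,(2t_p)^a}\,\Delta^ag_p .
\end{equation}
Since $g_{p^*}=\overline{g_p}$, the function $W_0$ is real. It is supported in $\{1/2\le\rho\le1\}$. At a point with $1-\rho=\delta$, there are $O(\delta^{-2})$ nonzero terms, all with $t_p$ comparable to $1/\delta$, and $|\partial^\alpha g_p|\le Ct_p^{2+|\alpha|}$. Hence $W_0$ is bounded in $\cV_{s'}$. Its oscillations make it much smaller when tested against exponentials, as we show in \S\ref{appPackets}. Set
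\[
\Phi_p(z)=e^{2z\cdot\bar p-|p|^2-|z|^2},\qquad\mbox{so that}\quad|\Phi_p(z)|=e^{-|z-p|^2}.
\]

\begin{lemma}\label{lemPackets}
The quantity $[W_0]_s$ is bounded for $f\in\cB$. As $|z|\to\infty$, uniformly for $f\in\cB$ and $\kappa$ in bounded sets,
\[
t^se^{-t}\hat W_0(z,\kappa)=\sum_{p\in\Gamma}\sum_{a=K}^My_{p,a}\,(i\kappa\cdot\nu/t)^ae^{i\kappa\cdot x_z}\Phi_p(z)+o(1).
\]
\end{lemma}

\begin{lemma}\label{lemPeak}
One can choose $h$, $D$, and then $\Lambda$, so that for all large $|z|$ and all $f\in\cB$,
\[
(1+t)^{2s}e^{-2t}\,\big|\cT\mathsf B_{\Im G_*}(W_0,W_0)(z)-\cT f''(z)\big|\le1/6 .
\]
\end{lemma}
\begin{proof}
From (\ref{Fine}), (\ref{DefQ}), Lemma \ref{lemPackets} and dominated convergence, we get
\begin{equation}\label{Double}
t^{2s}e^{-2t}\,\cT\mathsf B_{\Im G_*}(W_0,W_0)=\sum_{p,p'\in\Gamma}Q(y_p,y_{p'})\Phi_p\Phi_{p'}+o(1).
\end{equation}
Pairs with different colours give zero. Consider a pair with the same colour. If $p$, $p'$ come from their representatives through different powers of the map $*$, then $|p-p'|\ge c(|p|+|p'|)$ with $c>0$. The two points cannot both be close to a large $z$, and these pairs contribute $o(1)$. For the other pairs, (\ref{Polar}) applies, and either $p=p'$ or $|p-p'|\ge D$. In the second case, $|\Phi_p\Phi_{p'}|\le e^{-D^2/4}|\Phi_p\Phi_{p'}|^{1/2}$. So (\ref{Double}) equals $\sum c_p\Phi_p^2$ up to an error at most $C(h)e^{-D^2/4}+O(\Lambda^{-2})+o(1)$, where $C(h)$ depends only on $h$.

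Introduce the entire function $H(w)=t^{2s}e^{-4w\cdot\bar z-2t}\,\cT f''(z+w)$. For large $|z|$, we have $(t/(1+t_{z+w}))^{2s}\le e^{|w|}$ for all $w$, whence $|H(w)|\le e^{2|w|^2+|w|}$. By the definition of $c_p$ and the mean value property,
\[
\sum_pc_p\Phi_p^2=\Big(\frac4\pi\Big)^2h^4\!\!\sum_{w\in h\mathbb Z^4-z}\!\!H(w)e^{-4|w|^2}+o(1),\qquad
H(0)=\Big(\frac4\pi\Big)^2\int_{\C^2}H(w)e^{-4|w|^2}dw .
\]
Cauchy's inequalities bound the gradient of $H(w)e^{-4|w|^2}$ by $Ce^{-|w|^2}$, with an absolute constant. Thus the Riemann sum differs from $H(0)=t^{2s}e^{-2t}\cT f''(z)$ by at most $C_0h$, with $C_0$ absolute. We fix $h$ such that $C_0h\le1/24$, and then $D$ such that $C(h)e^{-D^2/4}\le1/24$. These choices do not depend on $M$. They determine the colours, the vectors and $M$. It remains to take $\Lambda$ large.
\end{proof}

\subsection{Solution of the truncated problem}

\begin{proposition}\label{propQuad}
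There are continuous maps $f\mapsto W(f)$, $f\mapsto U(f)$ from $\cB$ to $L^\infty$ such that
\[
LW=0,\qquad\tn{\cQ(W)-LU-f}\le1/2 .
\]
Uniformly in $f$, $W$ is bounded in $\cV_{s'}$, $[W]_s$ is bounded, $U$ is bounded in $\cV_{s+1}$, and $W+\eps U\ge0$ for small $\eps>0$.
\end{proposition}
\begin{proof}
$\star$ \textit{Cancellation of the linear term.} If $Y$ is a homogeneous harmonic polynomial of degree $\ell$, then $\Delta(\varphi(\rho^2)Y)=(4\rho^2\varphi''+(4\ell+6)\varphi')Y$. So Lemma \ref{lemMu} yields
\[
\big|\Delta^a\big(\varphi_\ell^\iota(\rho^2)\rho^\ell P_\ell(\theta\cdot\hat x)\big)\big|\le C(1+\ell)^{2a/3}\rho^\ell\qquad\mbox{for }1/2\le\rho\le1 .
\]
We integrate by parts in (\ref{DefW0}) and use $\|g_p\|_{L^1}\le Ct_p$ to get
\[
\|\cM_\ell^\iota W_0\|_\infty\le C\sum_{a=K}^M(1+\ell)^{1+2a/3}\sum_{p\in\Gamma}t_p^{1-s-a}e^{-\ell/t_p}\le C(1+\ell)^{4-s-K/3}=C(1+\ell)^{-s-1-d}.
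\]
Proposition \ref{propLin} provides $W_1$, bounded in $\cV_{s+1}$, such that $L(W_0-W_1)=0$.

$\star$ \textit{Positivity.} Take a nonnegative radial function in $\cV_{s'}$ equal to $(1-\rho)^{s'}$ for $1/2\le\rho\le1$. By the choice of $R$, the convex cone formed by the vectors $(\int w\mu_0(\cdot;k_j)\rho^2d\rho)_j$, with $0\le w\in C_0^\infty(2r_1,1)$, is not contained in a closed real half-space. Hence it is all of $\C^m$. Adding a suitable $w$, we obtain a radial $V_+\ge0$ with $LV_+=0$.

We have $[V_+]_{s+1}<\infty$. Indeed, the mean of $e^{(\nu+i\kappa)\cdot x}$ on the sphere of radius $\rho$ is $\sinh(\rho\varsigma)/(\rho\varsigma)$, where $\varsigma^2=2i\nu\cdot\kappa-|\kappa|^2$. For $|\kappa|\le t/16$, this is $O(e^{t/2})$. For $|\kappa|>t/16$, we use $|\hat V_+|\le C(1+t)^{-s'}e^t$ and $s+1-s'\le2M+3$.

Set $W=W_0-W_1+C_+V_+$, where $C_+$ is so large that $W\ge V_+$ for all $f\in\cB$. Then $LW=0$ and $[W-W_0]_{s+1}$ is bounded.

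$\star$ \textit{Definition of $U$.} By (\ref{Rough}), (\ref{Smooth}) and (\ref{Split}), $E=\cQ(W)-f$ is bounded for $\tn\cdot$. By (\ref{Fine}), (\ref{Split}) and Lemma \ref{lemPeak}, there is $t_0$ such that $(1+t)^{2s}e^{-2t}|\cT E''|\le1/5$ for $t\ge t_0$. Consider the Fej\'er mean $\Pi_nE''=\sum_{\ell\le n}(1-\frac\ell{n+1})E''_\ell$. Its transform at $z$ is an average of the values $\cT E''(e^{i\alpha}z)$, so it obeys the same bound for $t\ge t_0$. For $t\le t_0$, it converges to $\cT E''$ as $n\to\infty$, uniformly in $z$ and $f$. We fix $n$ such that $\|E''-\Pi_nE''\|_{2s}\le1/2$ for all $f\in\cB$.

Now we solve $LU=E'+i\Pi_nE''$ with (\ref{LM}) and Proposition \ref{propLin}. For $\iota\le m$, the data $Y_\ell^\iota$ are $O((1+\ell)^{2-2s'})$ by (\ref{Coef}). For $\iota>m$, they are bounded and vanish for $\ell>n$. Since $2s'-2\ge s+1+d$, $U$ is bounded in $\cV_{s+1}$. In particular $|U|\le CV_+$, which gives the positivity. Finally, the series defining $W$ and $U$ converge in $L^\infty$ uniformly on $\cB$, and their terms are continuous in $f$.
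\end{proof}

\section{Arrangement of the flies}\label{secFlies}

For $f\in\cB$ and small $\eps>0$, set $Z=\eps W+\eps^2U\ge0$. Let $b_0(f)$ and $G_0$ be the echo and the Green operator of $\cS_0(f)=(\overline{B_{r_0}},V_*+Z)$. Formula (\ref{Comp1}) gives
\[
4\pi\eps^{-2}b_0(f)=-LU+\langle(W+\eps U)\psi_\theta,G_0(W+\eps U)\psi_\theta\rangle .
\]
The kernel of $G_0-G_*=-G_*ZG_0$ is $O(\eps)$ in $L^2(\cA\times\cA)$. Since $Z=O(\eps)$ in $C^{2M+7}(\R^3)$, the total fields of $\cS_0(f)$ differ from the $\psi_\omega$ by $O(\eps)$ in $H^{2M+7}$ near $\cA$. So (\ref{ImG}) gives $\|\Im G_0-\Im G_*\|_\sharp\le C\eps$. We split the last term above as in (\ref{Split}). The interior terms change by $O(\eps)$, and (\ref{Rough}), (\ref{Smooth}) apply to the others. Thus this term differs from $\cQ(W)$ by $O(\eps)$ for $\tn\cdot$. We fix $\eps$ such that
\begin{equation}\label{Step0}
\tn{4\pi\eps^{-2}b_0(f)-f}\le5/8\qquad\mbox{for all }f\in\cB .
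\end{equation}

Now we remove the core and the potential, one layer after another. Let
\[
\cS_1(f)=\big(\cO,\ V_*+Z+h_0^{-1}1_{B_{r_0}\setminus\cO}\big).
\]
For $n\ge1$, define $\cS_{n+1}(f)$ by discretizing the potential of $\cS_n(f)$ with mesh $h_n$ in
\[
D_1=B_{1/2}\setminus\cO,\qquad D_n=\{1-2^{1-n}<\rho<1-2^{-n}\}\quad\mbox{for }n\ge2 .
\]
The $h_n$ will not depend on $f$. Thus the flies have fixed centres and their radii are continuous functions of $f$. Let $G_n$, $b_n(f)$ refer to $\cS_n(f)$. By Lemma \ref{lemConv}, they are continuous in $f$. The same lemma and the compactness of $\cB$ show that, once $h_0,\dots,h_{n-1}$ are fixed, $\|G_{n+1}-G_n\|\to0$ uniformly on $\cB$ as $h_n\to0$. We need this convergence in the much stronger norm of the echo.

\begin{lemma}\label{lemStrong}
For $n\ge0$, there is a constant $C_n$, independent of $f$ and of $h_0,h_1,\dots$, such that
\[
\tn{b_{n+1}(f)-b_n(f)}\le C_n\max_j\|G_{n+1}(k_j)-G_n(k_j)\| .
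\]
\end{lemma}
\begin{proof}
In $\Omega=\{1-2^{-n-1}<\rho<2\}$, both scatterers have the potential $Z$ and no obstacle. Hence the range of $J=G_{n+1}-G_n$ consists of solutions of $(-\Delta-k^2+Z)u=0$ in $\Omega$. By elliptic regularity, $J$ maps $L^2$ to $H^{2M+7}_{\rm loc}(\Omega)$. By symmetry and a second use of regularity, it maps $H^{-2M-7}_{\rm comp}(\Omega)$ to $H^{2M+7}_{\rm loc}(\Omega)$, with bounds proportional to $\|J\|$. After a cut-off in $\Omega\times\Omega$, this gives $|\hat J|\le C_n\|J\|((1+|\kappa|)(1+|\kappa'|))^{-2M-7}$, so that $\|J\|_\sharp\le C_n\|J\|$.

Apply (\ref{Comp2}) with $\chi=0$ for $\rho\le1-2^{-n-2}$ and $\chi=1$ for $\rho\ge1-2^{-n-3}$. Then $\Xi_\theta=\chi Ze_\theta-[\Delta,\chi]e_\theta$. After an integration by parts, the terms containing the commutator are interior terms of size $C_n\|J\|$. The remaining term is $\mathsf B_J(\chi Z,\chi Z)$. As $(1-\chi)Z$ is supported in a compact subset of $B_1$, we have $[\chi Z]_s\le C_n$, and (\ref{Smooth}) concludes the proof.
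\end{proof}

We choose $h_0,h_1,\dots$ successively so small that each fly lies inside its cube and that, for all $f\in\cB$,
\begin{equation}\label{StepN}
\|G_{n+1}-G_n\|\le2^{-n},\qquad4\pi\eps^{-2}\,\tn{b_{n+1}(f)-b_n(f)}\le2^{-n-4}.
\end{equation}
Let $F(f)$ be the union of $\cO$ and of all the flies. The potentials of the $\cS_n(f)$ tend to zero in $L^\infty$ and the $G_n$ are bounded. By Lemma \ref{lemConv} (ii), the scatterer $(F(f),0)$ is regular and its echo $b_\infty(f)$ is the limit of the $b_n(f)$. This limit is uniform in $f$, so $b_\infty:\cB\to C(\Sp)^m$ is continuous. From (\ref{Step0}) and (\ref{StepN}), we get $\tn{4\pi\eps^{-2}b_\infty(f)-f}\le3/4$. Consequently, for any $m$-tuple $b^\star$ with $4\pi\eps^{-2}\tn{b^\star}\le1/4$, the continuous map
\begin{equation}\label{Fixed}
f\longmapsto f-4\pi\eps^{-2}\big(b_\infty(f)-b^\star\big)
\end{equation}
sends $\cB$ into itself. By Schauder's theorem it has a fixed point, at which $b_\infty(f)=b^\star$.

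The sum of the radii is at most $(4\pi)^{-1}$ times the integral of the potential of $\cS_1(f)$, and each radius can be made as small as we wish by decreasing $h_1,h_2,\dots$ Lemma \ref{lemConv} (ii) also applies to the finite parts of the swarm. Taking $b^\star=0$ and returning to the original scale, we have proved the following result.

\begin{proposition}\label{propMain}
Let $\cO\subset\R^3$ be the closure of a bounded Lipschitz open set, with connected complement, and let $k_1,\dots,k_m>0$. There exist $R,C>0$ such that for every $\delta>0$, one can find pairwise disjoint closed balls $\cO_1,\cO_2,\dots$ in $B_R\setminus\cO$ with the following properties.
\begin{itemize}
\item Their radii are smaller than $\delta$ and have a sum at most $C$. Each compact subset of $B_R$ meets finitely many of them.
\item For $F=\cO\cup\bigcup_n\cO_n$ and $V=0$, Problem (\ref{Pb}) is uniquely solvable at $k_1,\dots,k_m$. Its far field pattern $A$ is the uniform limit of those of the sound soft obstacles $\cO\cup\cO_1\cup\dots\cup\cO_n$.
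\item There holds $A(-\theta,\theta;k_j)=0$ for all $\theta\in\Sp$ and $j=1,\dots,m$.
\end{itemize}
\end{proposition}

\begin{remark}
The flies accumulate on the sphere $\partial B_R$. The Dirichlet condition is imposed on the body and on the flies, but not on this sphere, which the waves cross. The second item shows that this is the problem obtained by adding the flies one at a time.
\end{remark}

The same fixed point problem tells us which other echoes can be imitated.

\begin{proposition}\label{propPattern}
Let $k_1,\dots,k_m$ be distinct and let $\mathsf b_1,\dots,\mathsf b_m\in C(\Sp)$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] There is $C_1>0$ such that the spherical harmonic components satisfy $\|(\mathsf b_j)_\ell\|_\infty\le C_1^{\ell+1}/\ell!$ for all $j$, $\ell$.
\item[(b)] For every small enough $c>0$, there is a swarm around $\cO$, with the first two properties of Proposition \ref{propMain}, whose echo at $k_j$ is $c\,\mathsf b_j$ for all $j$.
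\item[(c)] For some $c>0$, the $c\,\mathsf b_j$ are the echoes at $k_j$ of some regular scatterer.
\end{itemize}
\end{proposition}
\begin{proof}
The reproducing formula for spherical harmonics gives $|f_\ell(\nu)|\le(2\ell+1)(2t)^\ell\|f_\ell\|_\infty$. The rescaling of Section \ref{secOne} replaces $k_j$ by $Rk_j$, and $R$ can be taken arbitrarily large. So under (a) we may assume $\tn{\mathsf b}<\infty$, and (\ref{Fixed}) yields (b). Clearly (b) implies (c). Under (c), compare the scatterer with free space in (\ref{Comp2}). The kernel of $\tilde G-G$ is smooth on the support of $\Xi_\theta$, so $\mathsf b_j=\int e^{ik_j\theta\cdot X}d\mathfrak m(X)$ for a compactly supported measure. Then (a) follows from $|j_\ell(x)|\le x^\ell/(2\ell+1)!!$.
\end{proof}

\section{Conclusion}

We have shown that a bounded swarm of sound soft flies can hide any sound soft body from all backscattering measurements made at finitely many wavenumbers. The swarm can also reproduce, up to a small factor, the echo of any other bounded scatterer. Several questions remain open. We do not know whether an identically zero echo can be obtained with finitely many flies, or with a smooth sound soft obstacle. Nor do we know whether one can always take $c=1$ in Proposition \ref{propPattern}. Our radius $R$ is large, and we have not tried to estimate it. Finally, it would be natural to look for analogous results for sound hard flies and for Maxwell's equations.

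\section{Appendix: justification of the limits and asymptotics}

\subsection{Convergence of the Green operators}\label{appGreen}

We prove Lemma \ref{lemConv}. Write the problems in $B$ with the exterior Dirichlet-to-Neumann map. Let $u_h$ solve the problem for $\cS_h$ with a source $f_h$. Assume that $u_h$ is bounded in $L^2(B)$ and that $f_h\rightharpoonup f$. The energy identity shows that $u_h$ is bounded in $H^1(B)$. We claim that any weak limit $u$ solves the problem for $\cS$ with the source $f$.

In case (i), the energy identity also bounds $h^{-1}\int_E|u_h|^2$, so that $u=0$ on $F\cup E$. In case (ii), $u$ vanishes on every $F_h$. In both cases the test functions of $\cS$ are admissible for $\cS_h$, and the claim follows.

In case (iii) we use the corrector of \cite{CiMu}. For a new fly of radius $a=O(h^3)$, let $w_h$ be zero on the fly and harmonic between the fly and the concentric sphere of radius $h/2$. Set $w_h=1$ on and outside these spheres. Then $w_h\rightharpoonup1$ in $H^1(B)$. Away from the flies, $-\Delta w_h$ is a measure which spreads the mass $4\pi a/(1-2a/h)$ uniformly on each sphere. The trace and Poincar\'e inequalities in each cube show that this measure tends to $V1_D$ strongly in the dual of $H^1(B)$. Let $v$ be smooth and zero near $F$ (including the centres of balls with zero limit radius). Since $u_h$ vanishes on the flies,
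\[
\int\nabla u_h\cdot\nabla(w_hv)=\int w_h\nabla u_h\cdot\nabla v+\nabla w_h\cdot\nabla(vu_h)-u_h\nabla w_h\cdot\nabla v\ \longrightarrow\ \int\nabla u\cdot\nabla v+\int_DVuv .
\]
Such functions $v$ are dense among the test functions, and the claim follows.

Assume that $\cS$ is regular. A sequence with $\|u_h\|_{L^2}=1$ and $f_h\to0$ would produce a nonzero homogeneous solution. So the Green operators $G_h$ exist and are bounded for small $h$. The claim then gives $G_hf_h\to Gf$ in $L^2$ whenever $f_h\rightharpoonup f$. As $G$ is compact, $\|G_h-G\|\to0$. Conversely, if the $G_h$ are bounded, the claim shows that the limit problem is solvable for every $f\in L^2(B)$. By symmetry of the bilinear form, a homogeneous solution $u$ satisfies $\langle f,u\rangle=0$ for all $f$, so $\cS$ is regular.

\subsection{Behaviour for large degrees}\label{appMu}

We start with the phase shifts. The radial solution of degree $n$ which vanishes at $r_0$ can be normalized by
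\[
u(\rho)=\rho^n-\frac{r_0^{2n+1}}{\rho^{n+1}}+\frac1{2n+1}\int_{r_0}^\rho\Big(\frac{\rho^n}{r^{n+1}}-\frac{r^n}{\rho^{n+1}}\Big)(V_*-k^2)u(r)\,r^2dr .
\]
Hence $u=\rho^n(1-(r_0/\rho)^{2n+1}+O(1/n))$ on $[r_0,r_1]$. For $\rho\ge r_1$, write $u=c_1j_n(k\rho)-c_2y_n(k\rho)$. Computing the Wronskian of $u$ and $j_n(k\rho)$, we find
\[
-\frac{c_2}k=r_0^2u'(r_0)j_n(kr_0)+\int_{r_0}^{r_1}V_*u\,j_n(k\rho)\rho^2d\rho\ \sim\ \frac{\lambda k^nr_1^{2n+3}}{2n\,(2n+1)!!}.
\]
The value of $u(r_1)$ then gives $c_1\sim(2n+1)!!/k^n$. Since $\tan\delta_n=c_2/c_1$, there is $c>0$ such that
\begin{equation}\label{Delta}
\delta_n\sim-c\,\frac{(kr_1)^{2n}}{n\,((2n+1)!!)^2}\qquad\mbox{as }n\to\infty .
\end{equation}

We now prove Lemma \ref{lemMu}. Write $\su_n(\rho)=(k\rho)^nv_n(\eta)/(2n+1)!!$ with $\eta=\rho^2\in[1/4,1]$. By (\ref{Delta}) and $r_1\le1/8$, the contribution of $y_n$ to $v_n$ is exponentially small, together with its derivatives. The power series of $j_n$ then yields, for each $\alpha$,
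\begin{equation}\label{Vn}
\partial^\alpha v_n=\Big(-\frac{k^2}{4n}\Big)^\alpha(1+o(1))\quad\mbox{as }n\to\infty,\qquad|\partial^\alpha v_n|\le C_\alpha(1+n)^{-\alpha}.
\end{equation}
Set $\sa_n=4^{-n}\binom{2n}n$. Adams' formula states that $\frac12\int_{-1}^1P_nP_{n'}P_\ell$ vanishes unless $n=a+q$, $n'=b+q$, with integers $a,b,q\ge0$ and $a+b=\ell$. It then equals $\sa_a\sa_b\sa_q/((2\ell+2q+1)\sa_{\ell+q})$. Squaring (\ref{Partial}), we obtain
\begin{equation}\label{MuSum}
\mu_\ell=\frac{(k\rho)^\ell}{(2\ell+1)!!}\sum_{a+b=\ell}\binom\ell a\sum_{q\ge0}T_{abq}\,(-k^2\eta)^qe^{i(\delta_{a+q}+\delta_{b+q})}v_{a+q}v_{b+q}.
\end{equation}
Here $T_{ab0}=1$ and $0<T_{abq}\le((2a+1)(2b+1))^{-q}$, because $(2n+1)\sa_n$ is increasing and $\sa_q\le1$. For $a\le b$, this gives $T_{abq}\le(\ell(1+a))^{-q}$. By (\ref{Vn}) and Leibniz' rule, for large $\ell$,
\begin{equation}\label{Tail}
\sum_{q\ge1}T_{abq}k^{2q}\,|\partial^\alpha(\eta^qv_{a+q}v_{b+q})|\le C_\alpha\,\ell^{-1}(1+a)^{-\alpha}.
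\end{equation}

For the real part of (\ref{MuSum}), the binomial weights concentrate exponentially at $a/\ell=1/2$. There $\cos(\delta_a+\delta_b)\to1$ and $\partial^\alpha(v_av_b)\sim(-k^2/\ell)^\alpha$. With (\ref{Tail}), this proves the statement for $\iota\le m$.

For the imaginary part, set $\varpi_a=\binom\ell a\sup_{n\ge a}|\delta_n|$ for $a\le\ell/2$. Then $\binom\ell a|\sin(\delta_{a+q}+\delta_{b+q})|\le2\varpi_a$. By (\ref{Delta}), $\varpi_{a+1}/\varpi_a\sim(\ell-a)(kr_1)^2/(4a^3)$ for large $a$, while this ratio tends to infinity with $\ell$ for bounded $a$. Put $a_\ell=((kr_1)^2\ell/4)^{1/3}$. For each $\epsilon>0$, the indices with $|a/a_\ell-1|>\epsilon$ therefore carry a proportion of $\sum\varpi_a$ which decays faster than any power of $\ell$. For $a\sim a_\ell$, we have $\binom\ell a\sin(\delta_a+\delta_b)\sim-\varpi_a$ and $\partial^\alpha(v_av_b)\sim(-k^2/(4a_\ell))^\alpha$. With (\ref{Tail}), this proves the statement for $\iota=m+j$, where
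\[
\sN_\ell^{m+j}=-\frac{2k_j^\ell}{(2\ell+1)!!}\sum_{a\le\ell/2}\varpi_a .
\]

\subsection{Rank of the quadratic forms}\label{appRank}

We prove Lemma \ref{lemRank}. From (\ref{ImG}) and (\ref{Partial}),
\[
\Im G_*(x,y)=\frac k{4\pi}\sum_n(2n+1)\su_n(|x|)\su_n(|y|)P_n(\hat x\cdot\hat y).
\]
Continue this analytically to $x=x_z+\xi\nu/t$, $y=x_z+\xi'\nu/t$. Then $r^2:=x\cdot x=1+2\xi$, $r'^2:=y\cdot y=1+2\xi'$ and $x\cdot y=(r^2+r'^2)/2$. So $Q_{ab}$ is $k/(4\pi)$ times the derivative $\partial_\xi^a\partial_{\xi'}^b$ at zero of
\[
\mathsf q(r,r')=\sum_n(2n+1)\su_n(r)\su_n(r')P_n\Big(\frac{r^2+r'^2}{2rr'}\Big),\qquad
P_n\Big(\frac{r^2+r'^2}{2rr'}\Big)=\sum_{q=0}^n\sa_q\sa_{n-q}\Big(\frac r{r'}\Big)^{n-2q}.
\]
This proves the first assertion. By (\ref{Delta}), $|\su_n(r)|\le C^{n+1}/n!$ on compact subsets of $\C\setminus\{0\}$, so $\mathsf q$ is holomorphic on $(\C\setminus\{0\})^2$.

Suppose that a nontrivial combination of the $Q^j$ has finite rank. The same combination $\mathsf p$ of the $\mathsf q_j$ is then a finite sum of products $g(r)\tilde g(r')$ near $(1,1)$. All large enough determinants $\det(\mathsf p(r_l,r'_{l'}))$ vanish near this point, hence everywhere. Thus the matrix of Laurent coefficients of $\mathsf p$ has finite rank.

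Let $\mathsf c_{ab}$ be the coefficient of $r^{-2a-1}r'^{-2b-1}$ in $\mathsf q$, for $a,b\ge0$. By parity, only the products $y_n(kr)y_n(kr')$ contribute to it. We have
\[
y_n(x)=-\frac{(2n-1)!!}{x^{n+1}}\sum_{l\ge0}y_{n,l}x^{2l},\qquad y_{n,l}=\frac1{2^l\,l!\,(2n-1)(2n-3)\cdots(2n-2l+1)},
\]
so that $0<y_{n,l}\le1/l!$ for $l\le n$. Collecting powers, with $n=a+b+l+l'$,
\[
\mathsf c_{ab}=\sum_{l,l'\ge0}\frac{(2n+1)((2n-1)!!)^2\sin^2\delta_n}{k^{2n+2}}\;k^{2l+2l'}y_{n,l}\,y_{n,l'}\,\sa_{a+l}\,\sa_{b+l'} .
\]
All terms are nonnegative, and the fraction is eventually decreasing in $n$ by (\ref{Delta}). With $N=a+b\to\infty$, we deduce
\[
\log\mathsf c_{ab}=-2N\log N+2N\log(ekr_1^2/2)+O(\log N).
\]
Hence the largest wavenumber present in $\mathsf p$ dominates, and the moduli of the coefficients of $\mathsf p$ obey the same formula.

Fix $n_0$ and consider the minor with $a=lH$, $b=l'H$, where $1\le l,l'\le n_0$ and $H$ is a large integer. The term of the determinant associated with a permutation $\pi$ has modulus
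\[
C(H)\exp\Big(-2H\sum_l(l+\pi(l))\log(l+\pi(l))+O(\log H)\Big),
\]
with $C(H)$ independent of $\pi$. By strict convexity of $x\log x$, the permutation $\pi(l)=n_0+1-l$ is exponentially dominant. So this minor is nonzero for large $H$. Since $n_0$ is arbitrary, we have a contradiction.

\subsection{Estimate of the wave packets}\label{appPackets}

We prove Lemma \ref{lemPackets}. Integrating by parts in (\ref{DefW0}), we get
\begin{equation}\label{HatW}
\hat W_0(z,\kappa)=\frac12\sum_{p,a}y_{p,a}\,t_p^{-s}\Big(\frac{2i\nu(z)\cdot\kappa-|\kappa|^2}{2t_p}\Big)^a\hat g_p(z,\kappa).
\end{equation}
Integration over spheres gives
\begin{equation}\label{Hatg}
\hat g_p(z,\kappa)=4t_p^2e^{-t_p}\int\beta\big(t_p(1-\rho)\big)\frac{\sinh(\rho\varsigma)}{\rho\varsigma}\,\rho^2d\rho ,
\end{equation}
where $\Re\varsigma\ge0$ and
\[
\varsigma^2=(\nu(z)+\overline{\nu(p)}+i\kappa)^2=4(z\cdot\bar p)^2+2i\kappa\cdot(\nu(z)+\overline{\nu(p)})-|\kappa|^2 .
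\]
Set $T=t+t_p$, $\vartheta=T-\Re\varsigma$ and $\varrho=\min_\pm|z\pm p|^2=T-2|\Re(z\cdot\bar p)|$. Since $|\Re\sqrt{\xi\cdot\xi}|\le|\Re\xi|$ for $\xi\in\C^3$, we have $0\le\vartheta\le T$. We claim that
\begin{equation}\label{Dist}
\varrho\le2\vartheta+8|\kappa| .
\end{equation}
This is clear if $|\kappa|\ge T$ or $|\varsigma|\le T/2$. Otherwise $|\varsigma^2-4(z\cdot\bar p)^2|\le4|\kappa|T$, so that $\min_\pm|\varsigma\pm2z\cdot\bar p|\le8|\kappa|$, and (\ref{Dist}) follows.

In (\ref{Hatg}), we have $1/2\le\rho\le1-1/t_p$. Using $|\sinh w/w|\le Ce^{|\Re w|}/(1+|\Re w|)$, then $1+T\le(1+\Re\varsigma)(1+\vartheta)$, and finally (\ref{Dist}), we obtain
\[
|\hat g_p(z,\kappa)|\le Ce^{t-t/t_p}(1+\vartheta)e^{-\vartheta/2}\le Ce^{t-t/t_p}\frac{(1+|\kappa|)^3}{(1+\varrho)^3}.
\]
The quantity $((1+t)/t_p)^{s+a}e^{-t/t_p}$ is bounded. Hence each term of (\ref{HatW}) is at most
\[
C(1+t)^{-s}e^t(1+|\kappa|)^{2M+3}(1+\varrho)^{-3}.
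\]
The sum of $(1+\varrho)^{-3}$ over the four dimensional lattice is bounded, and its tails are small, uniformly in $z$. This proves the bound on $[W_0]_s$. It also reduces the asymptotics to the points $p$ at bounded distance from $\pm z$. The two signs give equal contributions, which compensates the factor $1/2$.

For $p-z$ and $\kappa$ bounded and $|z|\to\infty$, we have $t_p\sim t$, $z\cdot\bar p=t+O(\sqrt t)$ and $\nu(z)+\overline{\nu(p)}=2tx_z+O(\sqrt t)$. Thus $\varsigma=2z\cdot\bar p+i\kappa\cdot x_z+o(1)$. The substitution $v=t_p(1-\rho)$ in (\ref{Hatg}) gives
\[
e^{-t}\hat g_p(z,\kappa)=e^{\varsigma-t_p-t}\Big(\int\beta(v)e^{-2v}dv+o(1)\Big)=e^{i\kappa\cdot x_z}\Phi_p(z)+o(1).
\]
Inserting this in (\ref{HatW}) completes the proof.

\begin{thebibliography}{99}\small
\bibitem{BeBC} A. Bera, A.-S. Bonnet-Ben Dhia, L. Chesnel. A continuation method for building invisible obstacles in waveguides. arXiv:2005.06939.
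\bibitem{BoCN15} A.-S. Bonnet-Ben Dhia, L. Chesnel, S.A. Nazarov. Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions. arXiv:1410.8382.
\bibitem{BoCN18} A.-S. Bonnet-Ben Dhia, L. Chesnel, S.A. Nazarov. Perfect transmission invisibility for waveguides with sound hard walls. arXiv:1609.07596.
\bibitem{BoNa} A.-S. Bonnet-Ben Dhia, S.A. Nazarov. Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies. \textit{Acoust. Phys.}, 59:633--639, 2013.
\bibitem{Ches} L. Chesnel. A few techniques to achieve invisibility in waveguides. arXiv:2511.09172.
\bibitem{ChHN} L. Chesnel, J. Heleine, S.A. Nazarov. Acoustic passive cloaking using thin outer resonators. arXiv:2105.00922.
\bibitem{ChNa} L. Chesnel, S.A. Nazarov. Team organization may help swarms of flies to become invisible in closed waveguides. arXiv:1510.04540.
\bibitem{CiMu} D. Cioranescu, F. Murat. A strange term coming from nowhere. In \textit{Topics in the mathematical modelling of composite materials}. Birkh\"auser, 1997.
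\bibitem{CoKr} D. Colton, R. Kress. \textit{Inverse acoustic and electromagnetic scattering theory}. Springer, third edition, 2013.
\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann. Cloaking devices, electromagnetic wormholes, and transformation optics. \textit{SIAM Rev.}, 51:3--33, 2009.
\bibitem{GrNo} P.G. Grinevich, R.G. Novikov. Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials. arXiv:solv-int/9410003.
\bibitem{JaPR} S. Janson, J. Peetre, R. Rochberg. Hankel forms and the Fock space. \textit{Rev. Mat. Iberoamericana}, 3:61--138, 1987.
\bibitem{KeWG} M. Kerker, D.-S. Wang, C.L. Giles. Electromagnetic scattering by magnetic spheres. \textit{J. Opt. Soc. Am.}, 73:765--767, 1983.
\bibitem{Stea2} S. Kuznetsova et al. Stealth and equiluminous materials for scattering cancellation and wave diffusion. arXiv:2009.01068.
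\bibitem{LoMo} F. Loran, A. Mostafazadeh. Broadband directional invisibility. arXiv:2308.03689.
\bibitem{Low} E. L\o w. A construction of inner functions on the unit ball in $\C^p$. \textit{Invent. Math.}, 67:223--229, 1982.
\bibitem{Majd} A. Majda. High frequency asymptotics for the scattering matrix and the inverse problem of acoustical scattering. \textit{Comm. Pure Appl. Math.}, 29:261--291, 1976.
\bibitem{Nash} J. Nash. $C^1$ isometric imbeddings. \textit{Ann. of Math.}, 60:383--396, 1954.
\bibitem{Ramm} A.G. Ramm. Distribution of particles which produces a desired radiation pattern. arXiv:math-ph/0606056.
\bibitem{Stea1} V. Romero-Garc\'ia et al. Stealth acoustic materials. arXiv:1904.11198.
\bibitem{Veku} I.N. Vekua. \textit{New methods for solving elliptic equations}. North-Holland, 1967.
\bibitem{WuYa} C. Wu, J. Yang. Nonuniqueness in inverse scattering from a single plane wave: I. Schiffer's problem. arXiv:2612.38266.
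\bibitem{Yin} P. Yin. Nonuniqueness in planar inverse obstacle scattering for a single incident plane wave. arXiv:2612.35174.
\end{thebibliography}

\end{document}
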